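\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\at}{\alpha_{\mathrm{top}}}
\title[Almost self-affine multifractal analysis]{The increasing multifractal spectrum of almost self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the whole increasing part of the local dimension spectrum for Gibbs measures on randomly perturbed self-affine sets in $\R^d$. The result applies to almost every choice of linear parts and needs no separation or domination. In this model it removes the restrictions on the matrices and on the exponents which appear in the work of Barral and Feng on a problem of Falconer. The spectrum is a constrained maximum of Lyapunov dimensions. It need not be concave, and it need not be the Legendre transform of the $L^q$ spectrum.
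\end{abstract}
\maketitle

\section{Introduction}

The local dimension spectrum of a measure records the Hausdorff dimension of the set of points at which the measure has a given local dimension. For a Gibbs measure on a conformal repeller it is the Legendre transform of the $L^q$ spectrum, see \cite{pesin}. For self-affine measures there are explicit formulae on carpets and sponges \cite{king,olsen}, but these depend on a very special alignment of the maps. It is natural to ask what happens for a generic system.

Two notions of a generic system are in common use. In the first, due to Falconer \cite{F88}, one fixes the matrices and takes almost every choice of translations. In the second, due to Jordan, Pollicott and Simon \cite{JPS}, an independent and arbitrarily small random error is added to the translation each time a map is applied. The resulting sets and measures are called \emph{almost self-affine}. In both models the dimensions of the set and of ergodic measures are known. Falconer found the $L^q$ spectrum for $1<q\leq2$ in the first model \cite{F99} and for all $q>1$ in the second \cite{F10}. In \cite{F99} he raised the problem of describing the multifractal structure of generic self-affine measures.

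The main progress on this problem is due to Barral and Feng \cite{BF}, who verified the multifractal formalism on certain pieces of the increasing part of the spectrum. For $q<1$ their main theorem requires the dimensions involved to be at most one. For $q>1$ it requires diagonal matrices, and the dimension of the level set must lie between the same two integers as the $L^q$ dimension. Batsis, K\"aenm\"aki and Kempton \cite{BKK} obtained deterministic results for dominated planar systems. Level sets of Lyapunov exponents are now understood in all dimensions \cite{BM}, but these are defined symbolically and do not involve the measure of a ball.

The difficulty is that a ball cuts a thin slice out of a long cylinder. Its measure is therefore governed by the density of a projection at one point. When the level set is small, its points are exceptional for that projection, and almost everywhere statements about the density give no information.

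In this paper we find the entire increasing part of the spectrum for almost self-affine measures, in every dimension. The main step shows that by inserting a word of bounded length into a coding we can place the point, with probability bounded below, in a slice which has its proper share of the mass. Our arguments use the independence of the errors, so they do not cover the first model. We also do not treat the decreasing part of the spectrum.

\section{Statement of results}

Let $\mathcal A$ be a finite alphabet with at least two letters and let $\Sigma=\mathcal A^{\mathbb N}$. We write $[u]$ for the cylinder of a word $u$, $x|n$ for the first $n$ letters of $x$, and $w\succeq u$ if $w$ extends $u$ ($w\succ u$ if also $w\neq u$). For $i\in\mathcal A$ let $a_i\in\R^d$ and let $T_i$ be an invertible $d\times d$ matrix with $\|T_i\|<1$. To each non-empty word $u=u_1\cdots u_n$ we attach the vector $\omega_u=a_{u_n}+y_u$, where the $y_u$ are independent and have a common bounded density $f$ of compact support. With $T_u=T_{u_1}\cdots T_{u_n}$ we put
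$$\Pi(x)=\sum_{n\geq1}T_{x|n-1}\,\omega_{x|n},\qquad \Lambda=\Pi(\Sigma).$$

Let $\mu$ be a fully supported shift invariant probability measure on $\Sigma$ such that $\mu[uv]/(\mu[u]\mu[v])$ is bounded away from zero and infinity. Such a measure is ergodic, and Bernoulli measures and Gibbs measures of H\"older potentials are examples. We study $\mu_\omega=\mu\circ\Pi^{-1}$ and the sets
\begin{align*}
X_\alpha&=\Big\{y\in\Lambda:\lim_{r\to0}\frac{\log\mu_\omega(B(y,r))}{\log r}=\alpha\Big\},\\
Y_\alpha&=\Big\{y\in\Lambda:\liminf_{r\to0}\frac{\log\mu_\omega(B(y,r))}{\log r}\leq\alpha\Big\}.
\end{align*}
Our conventions are that $\dimh\emptyset=\max\emptyset=-\infty$.

Let $\sigma_1(u)\geq\dots\geq\sigma_d(u)$ be the singular values of $T_u$. For $k\leq s\leq k+1\leq d$, with $k$ an integer, let $\phi^s(u)=\sigma_1(u)\cdots\sigma_k(u)\sigma_{k+1}(u)^{s-k}$. We assume throughout that the matrices are \emph{quasi-multiplicative}: there are $c>0$ and $\ell\geq0$ such that for all words $u,v$ some word $w$ with $|w|\leq\ell$ satisfies
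\begin{equation}\label{QM}
\phi^j(uwv)\geq c\,\phi^j(u)\phi^j(v)\qquad\text{for } j=1,\dots,d.
\end{equation}

This is a standard condition, see \cite{feng,park}. It is clear for similarities and for diagonal matrices whose entries are ordered by size in the same way. It also holds whenever the matrices act strongly irreducibly on every exterior power, and so for Lebesgue almost every tuple. Indeed, if it fails then compactness gives non-zero operators $A_j,B_j$ with $\prod_j\|A_j(\wedge^jT_w)B_j\|^2=0$ for all $w$. One of the factors then vanishes on the identity component of the Zariski closure of $\{T_w\}$, and this contradicts strong irreducibility.

To write down the formula we put
$$z(u)=-\big(\log\mu[u],\log\sigma_1(u),\dots,\log\sigma_d(u)\big).$$
If $\nu$ is ergodic then, by Kingman's theorem, $z(x|n)/n$ converges $\nu$-almost everywhere to a constant vector $(b(\nu),\chi(\nu))$, where $\chi=(\chi_1,\dots,\chi_d)$. The entropy satisfies $h(\nu)\leq b(\nu)$, with equality for $\nu=\mu$. Let $\PP$ be the closure of
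$$\{(h,b(\nu),\chi(\nu)):\nu\text{ ergodic},\ 0\leq h\leq h(\nu)\}.$$
This is a compact set, and we call its elements \emph{profiles}.

For a profile $P=(h,b,\chi)$ and $k\leq s\leq k+1\leq d$ let
$$L_P(s)=\chi_1+\dots+\chi_k+(s-k)\chi_{k+1},$$
and let $L_P(s)=sL_P(d)/d$ for $s>d$. The Lyapunov dimension $D(P)$ is the solution of $L_P(s)=h$. We write $P_0=(h(\mu),b(\mu),\chi(\mu))$, $s_\mu=D(P_0)$ and $s_0=\max_{\PP}D$. By \cite{kaenmaki}, $s_0$ is the affinity dimension. By \cite{JPS}, almost surely $\dimh\Lambda=\min\{d,s_0\}$ and $\dimh\mu_\omega=\min\{d,s_\mu\}$, and $\mu_\omega$ is absolutely continuous if $s_\mu>d$.

We define weights $\gamma_1,\dots,\gamma_d$ recursively. If $j\geq s_0$ then $\gamma_j=\infty$, and otherwise
$$\gamma_j=1+\min\Big\{\frac{b-h-\sum_{i<j}(\gamma_i-1)\chi_i}{\chi_j}:P\in\PP,\ D(P)\geq j\Big\}.$$
We will see that $1\leq\gamma_1\leq\dots\leq\gamma_d$, and that $\gamma_j=1$ for $j<s_\mu$. Informally, $\gamma_j$ is the exponent for the mass of a typical thin slice across the $j$th longest axis of a cylinder.

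Let $\Gamma_k=\gamma_1+\dots+\gamma_k$ and $\Gamma_0=0$. For real $\alpha$ with $\Gamma_k<\alpha\leq\Gamma_{k+1}$ we put
$$\Psi_P(\alpha)=\gamma_1\chi_1+\dots+\gamma_k\chi_k+(\alpha-\Gamma_k)\chi_{k+1}$$
and
$$F(\alpha)=\max\{D(P):P\in\PP,\ b\leq\Psi_P(\alpha)\}.$$
For $\alpha<\min\{d,s_\mu\}$ the weights play no role, and the constraint is just $b\leq L_P(\alpha)$. Finally let $\at=\sup\{\alpha<\Gamma_d:F(\alpha)<s_0\}$.

\begin{theorem}\label{main}
Almost surely, for all $\alpha\in(0,\at)$,
$$\dimh X_\alpha=\dimh Y_\alpha=F(\alpha).$$
On this interval $F$ is strictly increasing wherever it is finite. Moreover, almost surely $\dimh X_{\at}=\dimh\Lambda$.
\end{theorem}

We can compare this with the multifractal formalism. For $q\geq0$ let
$$\tau(q)=\liminf_{r\to0}\frac{\log\sum_I\mu_\omega(I)^q}{\log r},$$
where the sum is over the $r$-mesh cubes of positive measure, and let $\tau^*(\alpha)=\inf_{q\geq0}(q\alpha-\tau(q))$.

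\begin{theorem}\label{formalism}
The following statements hold almost surely.
\begin{enumerate}
\item If $s_\mu<\alpha<\at$ then $\dimh X_\alpha=\tau^*(\alpha)$.
\item Suppose that $\chi_j<\chi_{j+1}$ for every profile. If $0\leq F(\alpha)<j<\alpha<\min\{d,s_\mu\}$ then $\dimh X_\alpha<\tau^*(\alpha)$.
\end{enumerate}
\end{theorem}

For an example take four maps with linear part $\mathrm{diag}(\frac13,\frac19)$, and the Bernoulli measure with weights $(\frac12,\frac16,\frac16,\frac16)$. Then $1<s_\mu<s_0<2$ and $\Psi_P=L_P=L$ does not depend on $P$. If $w\in[\frac14,1]$ denotes the frequency of the first letter, the increasing part of the spectrum is the curve given by
\begin{align*}
L(\alpha)&=w\log2+(1-w)\log6,\\
L(F(\alpha))&=-w\log w-(1-w)\log\tfrac{1-w}{3}.
\end{align*}
Here $F(1)<1$ and the slope of $F$ doubles at $\alpha=1$. So the spectrum is not concave, and the formalism fails on an interval to the right of $1$. The translations can be chosen so that the four pieces of $\Lambda$ are always disjoint.

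In Section \ref{lb} we establish the basic properties of profiles and construct the measures which give the lower bound. The upper bound and Theorem \ref{formalism} are proved in Section \ref{ub}.

\section{Profiles and the lower bound}\label{lb}

The letters $C$ and $c$ denote positive constants which do not depend on words, radii or $\omega$. The function $\phi^s$ is submultiplicative \cite{F88}, and there are $0<c_-\leq c_+<1$ such that
\begin{equation}\label{ratios}
c_-^{|v|}\leq\frac{\sigma_j(uv)}{\sigma_j(u)}\leq c_+^{|v|},\qquad c_-^{|v|}\leq\frac{\mu[uv]}{\mu[u]}\leq c_+^{|v|}.
\end{equation}
Let $N_r(u)=\prod_{j=1}^d\max\{1,\sigma_j(u)/r\}$. The set $\Pi[u]$ lies in a box with sides $C\sigma_j(u)$, so its $r$-neighbourhood can be covered by $CN_r(u)$ sets of diameter $r$. For $0\leq s\leq d$ we have
\begin{equation}\label{Nphi}
r^sN_r(u)\geq\phi^s(u),
\end{equation}
with equality if $k\leq s\leq k+1$ and $r=\sigma_{k+1}(u)$.

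For $x\in\Sigma$ we write $B_r(x)=\{y\in\Sigma:|\Pi y-\Pi x|\leq r\}$. Our first lemma is a simple form of the moment estimates of \cite{JPS} and \cite{F10}.

\begin{lemma}\label{moments}
Let $\lambda$ be a non-random finite measure on a cylinder $[p]$. Suppose that $\sum_{m\geq|p|}\lambda[x|m]/N_r(x|m)\leq\Theta<\infty$ for all $x\in[p]$. Then for all $x\in[p]$ and $n\geq1$,
$$\E\big(\lambda(B_r(x))^n\big)\leq n!\,(C\Theta)^n.$$
\end{lemma}
\begin{proof}
The hypothesis implies that $\lambda$ has no atoms. Take distinct points $y^0=x,y^1,\dots,y^n$ in $[p]$, and let $u^i$ be the longest prefix which $y^i$ shares with one of $y^0,\dots,y^{i-1}$. The variable attached to the next prefix of $y^i$ occurs in $\Pi y^i$ with coefficient $T_{u^i}$, and it does not occur in $\Pi y^0,\dots,\Pi y^{i-1}$. Given all the other variables, the event $y^i\in B_r(x)$ confines it to a box with sides $\min\{C,2r/\sigma_j(u^i)\}$. Hence
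$$\Prob\big(y^1,\dots,y^n\in B_r(x)\big)\leq\prod_{i=1}^n\frac{C}{N_r(u^i)}.$$
Since $\int N_r(u^i)^{-1}\,d\lambda(y^i)\leq i\Theta$, the result follows by integrating over $y^n,\dots,y^1$ in turn.
\end{proof}

Next we relate profiles to sets of words, using the gluing method familiar from \cite{feng,park}. Vectors are measured in the maximum norm.

\begin{lemma}\label{words}
\begin{enumerate}
\item There is a sequence $\epsilon_n\to0$ with the following property. For every word $p$, profile $P$ and $n\geq1$ there is a non-empty set $W(p,P,n)$ of at least $e^{n(h-\epsilon_n)}$ words $v$, with a common length in $[n,n+\ell]$, which satisfy
$$\|z(pv)-z(p)-n(b,\chi)\|\leq n\epsilon_n.$$
\item The set $\PP$ is convex.
\item If $\mathcal K\subset\R^{d+1}$ is closed and $A:\R^{d+1}\to\R$ is linear then
$$\limsup_{n\to\infty}\frac1n\log\sum_{\substack{|u|=n\\ z(u)/n\in\mathcal K}}e^{A(z(u))}\leq\max_{\substack{P\in\PP\\(b,\chi)\in\mathcal K}}\big(h+A(b,\chi)\big).$$
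\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a word and let $W\subset\mathcal A^n$ be non-empty. By \eqref{QM}, submultiplicativity and the pigeonhole principle, there is a single word $w$ with $|w|\leq\ell$ such that
\begin{equation}\label{glue}
\|z(pwv)-z(p)-z(v)\|\leq C\quad\text{for at least $\#W/C$ words }v\in W.
\end{equation}
Call $W$ \emph{$\epsilon$-typical} for $(h,b,\chi)$ if $\#W\geq e^{n(h-\epsilon)}$ and $\|z(v)-n(b,\chi)\|\leq\epsilon n$ on $W$. By the theorems of Shannon--McMillan--Breiman and Kingman, a profile coming from an ergodic measure has $\epsilon$-typical sets for all large $n$. Finitely many such profiles are $\epsilon$-dense in $\PP$, so \eqref{glue} gives part (1).

We claim conversely that a vector $(h,b,\chi)$ with $h\geq0$ lies in $\PP$ if for every $\epsilon>0$ it has $\epsilon$-typical sets with $n$ arbitrarily large. Fix such a set $W$ and grow a tree from the empty word, taking as the children of $p$ the words $pwv$ in \eqref{glue}. If $p$ and $pv$ are nodes with $v=w_1v_1\cdots w_mv_m$, then
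$$\phi^j(pv)/\phi^j(p)\leq\phi^j(v)\leq\phi^j(v_1)\cdots\phi^j(v_m),$$
and so $z(v)=\sum_iz(v_i)+O(m)$. It follows that every sufficiently long subword $v$ of a branch has $z(v)/|v|=(b,\chi)+O(\epsilon+1/n)$. The subshift generated by the branches has entropy at least $h-O(\epsilon+1/n)$. An ergodic measure of maximal entropy on it gives a profile within $O(\epsilon+1/n)$ of $(h,b,\chi)$, which proves the claim.

For part (2) consider the words $uv$ with $u\in W(\emptyset,P,\lfloor\theta n\rfloor)$ and $v\in W(u,P',n-\lfloor\theta n\rfloor)$, and keep those of the most frequent length. The claim shows that $\theta P+(1-\theta)P'\in\PP$. For part (3) divide the words in the sum into $O(n^{d+1})$ classes according to the integer parts of the coordinates of $z(u)$. Take the class which contributes most, and apply the claim along a convergent subsequence which realises the upper limit.
\end{proof}

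Convexity lets us use Lagrange multipliers in the following form. If $A$ and $B$ are affine functions on $\PP$, if $B$ is positive somewhere, and if $A\geq0$ on $\{B\geq0\}$, then $A\geq\kappa B$ on $\PP$ for some $\kappa\geq0$. For $0\leq j\leq d$ with $j<s_0$ we put
$$E_j(P)=h-L_P(j),\qquad R_j(P)=b-h-\sum_{i\leq j}(\gamma_i-1)\chi_i.$$
If $\Gamma_k<\alpha\leq\Gamma_{k+1}$ then $k<s_0$ and
\begin{equation}\label{identity}
b-\Psi_P(\alpha)=R_k(P)+E_k(P)-(\alpha-\Gamma_k)\chi_{k+1}.
\end{equation}

\begin{lemma}\label{weights}
For $0\leq j\leq d$ with $j<s_0$ there are $P_j\in\PP$ and $\kappa_j\geq0$ such that:
\begin{enumerate}
\item $R_j\geq\kappa_jE_j$ on $\PP$, and $R_j(P_j)=0$;
\item $1+\kappa_{j-1}\leq\gamma_j\leq1+\kappa_j$ if $j\geq1$;
\item $\kappa_j=0$ and $P_j=P_0$ if $j\leq s_\mu$, while $E_j(P_j)=0$ if $j>s_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $b-h$ is non-negative and vanishes at $P_0$. By induction $\gamma_j=1$ for those $j$ under consideration with $1\leq j\leq s_\mu$, and all the assertions hold for $j\leq s_\mu$.

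For $j>s_\mu$ let $P_j$ attain the minimum defining $\gamma_j$. Then $R_j(P_j)=0\leq E_j(P_j)$ and $R_j\geq0$ on $\{E_j\geq0\}$, and we take $\kappa_j$ to be a multiplier. Evaluating $R_{j-1}\geq\kappa_{j-1}E_{j-1}$ at $P_j$ gives $(\gamma_j-1)\chi_j\geq\kappa_{j-1}\chi_j$. Evaluating $R_j\geq\kappa_jE_j$ at $P_{j-1}$ gives $-(\gamma_j-1)\chi_j\geq-\kappa_j\chi_j$. This proves (2). Finally $R_j(P_0)\leq0$ and $E_j(P_0)<0$, so some point of the segment from $P_j$ to $P_0$ has $E_j=0$ and $R_j\leq0$. By (1) it has $R_j=0$, and we replace $P_j$ by this point.
\end{proof}

\begin{lemma}\label{shape}
The function $F$ is non-decreasing and right continuous, and $F(\alpha)\leq k+1$ for $\Gamma_k<\alpha\leq\Gamma_{k+1}$. If $\alpha'<\alpha\leq\at$ and $F(\alpha)\geq0$ then $F(\alpha')<F(\alpha)$. If $s_\mu\leq d$ then $F(\at)=\min\{d,s_0\}$, and if $s_\mu>d$ then $\at=d$.
\end{lemma}
\begin{proof}
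Monotonicity is clear, and right continuity follows from compactness. If $D(P)>k+1$ then $b-\Psi_P(\alpha)\geq R_{k+1}(P)+E_{k+1}(P)>0$, so $F(\alpha)\leq k+1$.

Suppose that $P$ attains $F(\alpha')$. Then $D(P)<s_0$ and $b<\Psi_P(\alpha)$. Moving $P$ slightly towards a profile of dimension $s_0$ increases $D$ and keeps the second inequality, so $F(\alpha')<F(\alpha)$.

If $s_0\leq d$ then $\Gamma_d=\infty$ and $F(\alpha)=s_0$ for large $\alpha$, so $F(\at)=s_0$ by right continuity. If $s_0>d$ then $\at=\Gamma_d$, because $F\leq d$. In this case either $s_\mu>d$ and $\Gamma_d=d$, or $R_d(P_d)=E_d(P_d)=0$ and so $F(\Gamma_d)=d$.
\end{proof}

Now fix an integer $k$ with $0\leq k<\min\{d,s_0\}$ and define
$$M_r(u)=\mu[u]\prod_{i\leq k}\min\{1,r/\sigma_i(u)\}^{\gamma_i}.$$
We write $r(p)=\sigma_{k+1}(p)$ and $M(p)=M_{r(p)}(p)$. The following proposition is the main step in the lower bound. It is important that it holds for \emph{every} $x\in[p^*]$.

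\begin{prop}\label{insert}
For every $\epsilon>0$ there are $c>0$ and $K$ such that each word $p$ has a non-random extension $p^*$, with $|p^*|\leq|p|+K$, for which
$$\Prob\Big(\mu\big([p]\cap B_{r(p)}(x)\big)\geq c\,r(p)^\epsilon M(p)\ \Big|\ \omega_w:w\succ p^*\Big)\geq c$$
for all $x\in[p^*]$.
\end{prop}

We postpone the proof, and first use the proposition to construct measures on the level sets. As in \cite{AB}, we handle all exponents at once by using inhomogeneous measures whose parameters are refined slowly.

\begin{lemma}\label{moran}
There are probability measures $\eta_P$ on $\Sigma$ such that almost surely, for all $P\in\PP$:
\begin{enumerate}
\item $\eta_P\circ\Pi^{-1}$ vanishes on sets of dimension less than $\min\{d,D(P)\}$;
\item for $\eta_P$-almost all $x$ the upper local dimension of $\mu_\omega$ at $\Pi x$ is at most
$\Gamma_k+\big(b-\sum_{i\leq k}\gamma_i\chi_i\big)/\chi_{k+1}$.
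\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta_m\to0$ so slowly that, for large $m$, Proposition \ref{insert} with $\epsilon=\delta_m$ holds with $K\leq\sqrt m$ and $c\geq m^{-1/4}$. Take a refining sequence of partitions of $\PP$, with diameters tending to zero, such that the $m$th has at most $m$ cells. Mark a point in each cell, and let $P^{(m)}$ be the marked point in the $m$th cell containing $P$.

We grow a tree whose first generation is the empty word. The children of a node $p$ of generation $m$ are the words $p^*v$ with $v\in W(p^*,P^{(m)},m)$, where $p^*$ is taken with $\epsilon=\delta_m$. The measure $\eta_P$ divides the mass of each node equally among its children. For $x$ in its support let $p_m=p_m(x)$ be the node of generation $m$. Uniformly in $P$ and $x$ we have
\begin{equation}\label{asymp}
|p_m|\sim m^2/2,\quad z(x|n)=n(b,\chi)+o(n),\quad\eta_P[x|n]\leq e^{-nh+o(n)}.
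\end{equation}
The measures $\eta_P$ and $\eta_{P^{(m)}}$ have the same nodes and masses up to generation $m$.

To prove (1) fix rationals $t\in(0,d)$ and $\delta>0$, and let $I_P(r)=\int\eta_P(B_r(x))\,d\eta_P(x)$. By \eqref{Nphi}, \eqref{asymp} and Lemma \ref{moments} we have $\E I_P(r)\leq Cr^t$, uniformly over the profiles with $h\geq L_P(t)+\delta$. If $h\geq L_P(t)+2\delta$ and $m$ is large then $P^{(m)}$ is such a profile, and
$$I_P(2^{-m})\leq I_{P^{(m)}}(3\cdot2^{-m}).$$
There are at most $m$ possibilities for $P^{(m)}$. So by the Borel--Cantelli lemma, almost surely $I_P(2^{-m})\leq m^32^{-mt}$ for all these $P$ and all large $m$. Hence $\eta_P\circ\Pi^{-1}$ has finite $s$-energy for every $s<t$, and (1) follows.

To prove (2), say that $x$ in the support of $\eta_P$ is \emph{$(m,a)$-bad} if
$$\mu\big([p_i]\cap B_{ar(p_i)}(x)\big)<i^{-1/4}r(p_i)^{\delta_i}M(p_i)\quad\text{for all }m\leq i\leq m+\sqrt m.$$
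The $i$th inequality depends only on the $\omega_w$ with $w\succ p_i$, so all the later ones depend only on the $\omega_w$ with $w\succ p_i^*$. Applying Proposition \ref{insert} repeatedly, we find that for large $m$ a given $x$ is $(m,1)$-bad with probability at most $\exp(-m^{1/4}/2)$.

By \eqref{ratios} and \eqref{asymp} there is an integer $J\geq2$ such that $\Pi[p_{Jm}]$ has diameter at most $r(p_{2m})$ for large $m$. If $x$ is $(m,2)$-bad for $P$, then every point of $[p_{Jm}(x)]$ in the support of $\eta_{P^{(Jm)}}$ is $(m,1)$-bad for $P^{(Jm)}$. Therefore $\sup_P\eta_P\{x:x\text{ is $(m,2)$-bad}\}$ is bounded by a random variable with mean at most $Jm\exp(-m^{1/4}/2)$, and this is summable.

Thus almost surely, for all $P$ and $\eta_P$-almost all $x$, we have
$$\mu_\omega\big(B(\Pi x,2r(p_i))\big)\geq r(p_i)^{o(1)}M(p_i)$$
along a sequence of indices $i$ whose successive ratios tend to one. By \eqref{asymp} the successive ratios of $\log r(p_i)$ also tend to one, and $\log M(p_i)/\log r(p_i)$ converges to the number in (2).
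\end{proof}

We can now deduce Theorem \ref{main} from the bound
\begin{equation}\label{upper}
\dimh Y_\alpha\leq F(\alpha)\quad\text{for all }\alpha\in(0,\at),
\end{equation}
which is shown to hold almost surely in Section \ref{ub}. Let $\alpha\leq\at$ satisfy $F(\alpha)\geq0$. Choose $k$ with $\Gamma_k<\alpha\leq\Gamma_{k+1}$, and a profile $P$ which attains $F(\alpha)$. Since $b\leq\Psi_P(\alpha)$, Lemma \ref{moran}(2) shows that the upper local dimension is at most $\alpha$ almost everywhere for $\eta_P\circ\Pi^{-1}$. For $\alpha'<\alpha$ we have $\dimh Y_{\alpha'}<F(\alpha)\leq d$ by Lemma \ref{shape}, so $Y_{\alpha'}$ is a null set for this measure. Hence $X_\alpha$ has full measure, and $\dimh X_\alpha\geq F(\alpha)$.

As $X_\alpha\subset Y_\alpha$, this proves the formula. By Lemma \ref{shape} it also proves the statement about $\at$ when $s_\mu\leq d$. If $s_\mu>d$ then $\at=d$, and $X_d$ has positive volume because $\mu_\omega$ is absolutely continuous.

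\subsection*{Proof of Proposition \ref{insert}}
Write $r=r(p)$ and $N=N_r(p)$. Constants may now depend on $\epsilon$, but not on $p$. We first construct a probability measure $\lambda$ on $[p]$ such that, for some constant $\theta<1$,
\begin{equation}\label{spread}
\frac{\lambda[w]}{N_r(w)}\leq\frac{C\theta^{|w|-|p|}}{N}\quad\text{for all }w\succeq p,
\end{equation}
and such that, as measures,
\begin{equation}\label{density}
\lambda\leq\frac{Cr^{-\epsilon}}{NM(p)}\,\mu.
\end{equation}

Let $2\epsilon'=\epsilon\log(1/c_+)$. For $1\leq i\leq k$ we move $P_i$ slightly towards a profile of dimension $s_0$, to obtain $P_i'$ with $E_i(P_i')>0$ and $R_i(P_i')<\epsilon'$. Fix a large $n$ and grow a finite tree from $p$ as follows. A node $u$ with $\sigma_1(u)\leq r$ is a leaf. Any other node has $\sigma_{i+1}(u)\leq r<\sigma_i(u)$ for some $1\leq i\leq k$, and its children are the words $uv$ with $v\in W(u,P_i',n)$. Let $\lambda$ divide mass equally among children, and be proportional to $\mu$ on the cylinder of each leaf.

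For such $u$ and $uv$ we have $N_r(uv)/N_r(u)\geq\phi^i(uv)/\phi^i(u)$. So if $n$ is large enough,
$$\frac{\lambda[uv]}{N_r(uv)}\leq e^{-n(E_i(P_i')-(d+1)\epsilon_n)}\frac{\lambda[u]}{N_r(u)}\leq\frac12\,\frac{\lambda[u]}{N_r(u)}.$$
Beyond the leaves $N_r=1$, so \eqref{spread} follows from this and \eqref{ratios}. Since $R_i(P_i')<\epsilon'$, for large $n$ we also have
$$\frac{\lambda[uv]}{\mu[uv]}\leq e^{2\epsilon'n}\prod_{j\leq i}\Big(\frac{\sigma_j(u)}{\sigma_j(uv)}\Big)^{\gamma_j-1}\frac{\lambda[u]}{\mu[u]}.$$
We multiply these inequalities along a branch. The index $j$ appears for just as long as $\sigma_j(u)>r$, so its total contribution is at most $C(\sigma_j(p)/r)^{\gamma_j-1}$. The branch adds at most $\log r/\log c_++n+\ell$ letters to $p$, so the factors $e^{2\epsilon'n}$ contribute at most $Cr^{-\epsilon}$. As $NM(p)=\mu[p]\prod_{j\leq k}(r/\sigma_j(p))^{\gamma_j-1}$, we obtain \eqref{density}. It is therefore enough to find $p^*$ such that $\lambda(B_r(x))\geq c/N$ with conditional probability at least $c$.

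For every $\omega$ the set $\Pi[p]$ can be split into at most $CN$ pieces of diameter at most $r$. By the Cauchy--Schwarz inequality, $\int\lambda(B_r(x))\,d\lambda(x)\geq3c_1/N$ for a constant $c_1>0$. Hence there is a non-random $x^\circ\in[p]$ with $\E\lambda(B_r(x^\circ))\geq3c_1/N$.

Let $u$ be the prefix of $x^\circ$ of length $|p|+K_1$. By \eqref{spread} and Lemma \ref{moments}, applied to the restriction of $\lambda$ to $[u]$, we can fix $K_1$ so that $\E\lambda([u]\cap B_r(x^\circ))\leq c_1/N$. Put
$$Z(x)=\lambda\big(B_r(x)\setminus[u]\big).$$
Then $\E Z(x^\circ)\geq2c_1/N$, and Lemma \ref{moments} also gives $\E(Z(x^\circ)^2)\leq C/N^2$. By the Paley--Zygmund inequality there is a constant $c_2>0$ with
\begin{equation}\label{PZ}
\Prob\big(Z(x^\circ)\geq c_1/N\big)\geq2c_2.
\end{equation}

It remains to pass from $x^\circ$ to every point of a cylinder. Let $u'$ and $p^*$ be the prefixes of $x^\circ$ of lengths $|u|+1$ and $|u|+1+K_2$. For $x\in[p^*]$ let
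$$\zeta(x)=T_u^{-1}\sum_{m>|p^*|}T_{x|m-1}\,\omega_{x|m}.$$
This vector depends only on the $\omega_w$ with $w\succ p^*$, and $|\zeta(x)|\leq Cc_+^{K_2}$. If $y\notin[u]$ then $\Pi y$ involves no $\omega_w$ with $w\succeq u$. Consequently $Z(x)=\Phi(\omega_{u'}+\zeta(x))$, where the random function $\Phi$ is the same for all $x\in[p^*]$ and involves neither $\omega_{u'}$ nor any $\omega_w$ with $w\succ p^*$.

The conditional probability that $Z(x)\geq c_1/N$ is thus $g(\zeta(x))$, where $g(\zeta)=\Prob(\Phi(\omega_{u'}+\zeta)\geq c_1/N)$. Now
$$|g(\zeta)-g(\zeta')|\leq\|f(\cdot-\zeta)-f(\cdot-\zeta')\|_{L^1}.$$
Translation is continuous in $L^1$, so we can fix $K_2$, independently of $p$, such that $g$ varies by at most $c_2$ on the ball $|\zeta|\leq Cc_+^{K_2}$. By \eqref{PZ} we have $g\geq2c_2$ somewhere on this ball. Hence $g\geq c_2$ on all of it, which completes the proof. \qed

\section{Upper bound}\label{ub}

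We will use the standard inequality
\begin{equation}\label{legendre}
\dimh Y_\alpha\leq q\alpha-\tau(q)\qquad(q\geq0).
\end{equation}
It holds for any compactly supported probability measure and is proved by counting the mesh cubes of mass at least $r^{\alpha+\epsilon}$, see \cite{BMP}. In particular $\dimh Y_\alpha\leq\alpha$. This inequality will be enough for $\alpha>s_\mu$. For smaller $\alpha$ we need a more efficient cover, and we deal with that case first.

Fix a rational $s$ with $0<s<\min\{d,s_\mu\}$. We call a word $u$ \emph{heavy} if $\mu[u]\geq\phi^s(u)$. The same comparison governs the local dimension at almost every point \cite{JPS,FLM}. Here we need a statement about all points.

\begin{prop}\label{heavy}
Almost surely, for every $\epsilon>0$ and all sufficiently small $r$ of the form $2^{-m}$, each ball of radius $r$ and $\mu_\omega$-measure greater than $r^{s-\epsilon}$ meets $\Pi[u]$ for some word $u$ with $\mu[u]\geq r^sN_r(u)$.
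\end{prop}

Assuming this for the moment, we show that the set $Y$ of points with lower local dimension less than $s$ has $\dimh Y\leq F(s)$. By right continuity this gives \eqref{upper} for $\alpha<\min\{d,s_\mu\}$.

By \eqref{Nphi}, a word is heavy if and only if $r^sN_r(u)\leq\mu[u]$ for some $r>0$. Let $\rho(u)$ be the largest such $r$. Equality holds at $r=\rho(u)$, and $\rho(u)\leq\mu[u]^{1/s}$. For a fixed word $r^sN_r(u)\to\infty$ as $r\to0$, since $s<d$. So by Proposition \ref{heavy}, each point of $Y$ lies within $\rho(u)$ of $\Pi[u]$ for infinitely many heavy words $u$.

If $F(s)=-\infty$ then by Lemma \ref{words}(3) there are only finitely many heavy words, and $Y$ is empty. Otherwise, since $\dimh Y\leq s$, it is enough to show that $\mathcal H^t(Y)=0$ whenever $F(s)<t<s$. For such $t$, Lemma \ref{words}(3) gives
\begin{equation}\label{series}
\sum_{w\text{ heavy}}(|w|+1)\phi^t(w)<\infty.
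\end{equation}
Let $j=\lceil t\rceil$. For heavy $u$ we put $r=\max\{\rho(u),\sigma_j(u)\}$ and cover the $\rho(u)$-neighbourhood of $\Pi[u]$ by $CN_r(u)$ sets of diameter $r$. We claim that
\begin{equation}\label{cost}
r^tN_r(u)\leq\#\mathcal A\sum_{w\succeq u,\ w\text{ heavy}}\phi^t(w).
\end{equation}

If $r=\sigma_j(u)$ then the left hand side equals $\phi^t(u)$ and the claim is clear. Otherwise $r=\rho(u)>\sigma_j(u)$ and the left hand side equals $\mu[u]r^{t-s}$. Since $s<s_\mu$, $\mu$-almost every point of $[u]$ has a shortest prefix $v\succ u$ which is not heavy. Each of these words satisfies
$$\mu[v]<\phi^s(v)\leq\phi^t(v)\sigma_j(v)^{s-t}\leq\phi^t(v)r^{s-t}.$$
Summing over them gives $\mu[u]r^{t-s}\leq\sum_v\phi^t(v)$. Deleting the last letter of $v$ leaves a heavy extension of $u$ and increases $\phi^t$, so \eqref{cost} follows.

A word $w$ has $|w|+1$ prefixes. So by \eqref{series} the left hand sides of \eqref{cost} are summable over all heavy $u$, and therefore $\mathcal H^t(Y)=0$.

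\subsection*{Proof of Proposition \ref{heavy}}
We may fix $\epsilon\in(0,s)$. Let $G$ be the set of $x\in\Sigma$ which have no prefix $u$ with $\mu[u]\geq r^sN_r(u)$, and let $\lambda$ be the restriction of $\mu$ to $G$. For every word $u$ we have $\lambda[u]/N_r(u)\leq\min\{r^s,c_+^{|u|}\}$. So Lemma \ref{moments} applies at radius $2r$ with $\Theta=Cr^s\log(1/r)$.

If the conclusion fails for some ball, then the preimage of that ball lies in $G$ and has measure greater than $r^{s-\epsilon}$. This forces
$$\int\lambda(B_{2r}(x))^n\,d\lambda(x)\geq r^{(s-\epsilon)(n+1)}.$$
By Markov's inequality the probability of this is at most $n!\,(C\log(1/r))^nr^{\epsilon n-s}$. We take $n>s/\epsilon$ and apply the Borel--Cantelli lemma. \qed

\subsection*{Exponents above the dimension of the measure}
The argument in this range is valid for every $\omega$. Fix $\alpha$ with $s_\mu<\alpha<\at$, let $k$ satisfy $\Gamma_k<\alpha\leq\Gamma_{k+1}$, and put $t=F(\alpha)$. Let $q_j=1/(1+\kappa_j)$, so that $1=q_0\geq q_1\geq\dots\geq q_k$ by Lemma \ref{weights}. We write
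$$S_q(u)=\sum_I\mu([u]\cap\Pi^{-1}I)^q,$$
where the sum is over $r$-mesh cubes. It has at most $CN_r(u)$ non-zero terms.

\begin{lemma}\label{sums}
If $0\leq j\leq k$ and $0<q\leq q_j$ then
$$S_q(u)\leq r^{-o(1)}N_r(u)M_r(u)^q$$
as $r\to0$, uniformly over the words $u$ with $\sigma_{j+1}(u)\leq r$.
\end{lemma}
\begin{proof}
By H\"older's inequality $S_q(u)\leq(CN_r(u))^{1-q/q_j}S_{q_j}(u)^{q/q_j}$, so we may take $q=q_j$. For $j=0$ we have $S_1(u)=\mu[u]=N_r(u)M_r(u)$.

Suppose that the lemma holds for $j-1$. We may then assume that $\sigma_j(u)>r$. Split $[u]$ into the cylinders $[uv]$, where $v$ is minimal with $\sigma_j(uv)\leq r$. These words have $|v|\leq C\log(1/r)$ and $\sigma_j(uv)\geq c_-r$. Put
$$H(v)=\mu[v]^q\prod_{i\leq j}\sigma_i(v)^{1-q\gamma_i}.$$
By Lemma \ref{weights}(2) the exponents $1-q\gamma_i$ are non-negative and non-increasing. So the product is a product of non-negative powers of $\phi^1,\dots,\phi^j$, and $H(uv)\leq CH(u)H(v)$. Using $q\leq1$ and the inductive hypothesis we get
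$$S_q(u)\leq\sum_vS_q(uv)\leq r^{-o(1)}N_r(u)M_r(u)^q\sum_{|v|\leq C\log(1/r)}H(v).$$
On $\PP$ we have
$$h-qb-\sum_{i\leq j}(1-q\gamma_i)\chi_i=q(\kappa_jE_j-R_j)\leq0.$$
By Lemma \ref{words}(3) the last sum is therefore at most $r^{-o(1)}$.
\end{proof}

\begin{lemma}\label{multiplier}
We have $k\leq t\leq k+1$, and there is $q\in(0,q_k]$ such that
$$h-L_P(t)\leq q\,(b-\Psi_P(\alpha))\quad\text{for all }P\in\PP.$$
\end{lemma}
\begin{proof}
Note that $s_\mu\leq k+1$, since otherwise $\Gamma_{k+1}=k+1<\alpha$. Put $a=\alpha-\Gamma_k$ and $\theta_0=\max\{0,s_\mu-k\}$. By Lemma \ref{weights},
$$\theta_0<a,\quad\kappa_k\theta_0=0,\quad R_k(P_k)=0,\quad E_k(P_k)=\theta_0\chi_{k+1}.$$
By \eqref{identity}, $P_k$ satisfies the constraint defining $F(\alpha)$. Together with Lemma \ref{shape} this shows that $\theta=t-k$ lies in $[\theta_0,1]$. A profile which attains $F(\alpha)$ has $E_k=\theta\chi_{k+1}$, so \eqref{identity} and $R_k\geq\kappa_kE_k$ give $(1+\kappa_k)\theta\leq a$.

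The set of profiles with $h>L_P(t)$ is non-empty, since $t<s_0$, and $b>\Psi_P(\alpha)$ on it. By convexity $b\geq\Psi_P(\alpha)$ whenever $h\geq L_P(t)$. So there is $\kappa\geq0$ with $b-\Psi_P(\alpha)\geq\kappa(h-L_P(t))$ on $\PP$. Evaluating this at $P_k$ gives
$$\kappa(\theta-\theta_0)\geq a-\theta_0\geq(1+\kappa_k)(\theta-\theta_0).$$
The middle term is positive, so $\theta>\theta_0$ and $\kappa\geq1+\kappa_k$. We take $q=1/\kappa$.
\end{proof}

Take this $q$, and let $U$ be the set of minimal words with $\sigma_{k+1}(u)\leq r$. Put
$$\psi(u)=\sigma_1(u)^{\gamma_1}\cdots\sigma_k(u)^{\gamma_k}\sigma_{k+1}(u)^{\alpha-\Gamma_k}.$$
For $u\in U$ the number $\sigma_{k+1}(u)$ is comparable to $r$, so $N_r(u)\leq Cr^{-t}\phi^t(u)$ and $M_r(u)\leq Cr^\alpha\mu[u]/\psi(u)$. By Lemma \ref{sums},
$$\sum_I\mu_\omega(I)^q\leq\sum_{u\in U}S_q(u)\leq r^{q\alpha-t-o(1)}\sum_{|u|\leq C\log(1/r)}\phi^t(u)\Big(\frac{\mu[u]}{\psi(u)}\Big)^q.$$
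The last sum is at most $r^{-o(1)}$, by Lemmas \ref{multiplier} and \ref{words}(3). Thus $\tau(q)\geq q\alpha-t$, and \eqref{legendre} gives
\begin{equation}\label{above}
\dimh Y_\alpha\leq\tau^*(\alpha)\leq F(\alpha).
\end{equation}
If $s_\mu<\at$, the case $\alpha=s_\mu$ of \eqref{upper} follows by right continuity. Since $\at=d$ when $s_\mu>d$, we have now covered every $\alpha<\at$. This finishes the proof of \eqref{upper}, and so of Theorem \ref{main}.

\subsection*{Proof of Theorem \ref{formalism}}
Part (1) follows from \eqref{above} and Theorem \ref{main}.

For part (2) let $\alpha_1=\min\{d,s_\mu\}$. We have shown that $\dimh X_\alpha\leq F(\alpha)$ for $\alpha<\alpha_1$, so we need $\tau^*(\alpha)>F(\alpha)$. Since $\dimh\mu_\omega=\alpha_1$, the set $Y_{\alpha_1}$ has full measure and dimension $\alpha_1$. By \eqref{legendre}, $\tau(q)\leq(q-1)\alpha_1$. For $0\leq q\leq1$ this gives $q\alpha-\tau(q)\geq\alpha>F(\alpha)$.

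Now let $q>1$. Let $P$ attain $F(\alpha)$, let $k=\lceil\alpha\rceil-1$, and take $r=e^{-n\chi_{k+1}}$ and $W=W(\emptyset,P,n)$. By H\"older's inequality,
$$\sum_I\mu_\omega(I)^q\geq\sum_{u\in W}S_q(u)\geq c\sum_{u\in W}\mu[u]^qN_r(u)^{1-q}.$$
On $W$ we have $\log N_r(u)=n(k\chi_{k+1}-L_P(k))+o(n)$. Letting $n\to\infty$ and using $b\leq L_P(\alpha)$ and $h=L_P(F(\alpha))$, we obtain
$$q\alpha-\tau(q)\geq k-\frac{L_P(k)-L_P(F(\alpha))}{\chi_{k+1}}.$$
The right hand side does not depend on $q$. The slope of $L_P$ is at most $\chi_{k+1}$ on $(F(\alpha),k)$, and is strictly smaller on $(F(\alpha),j)$. So the right hand side is greater than $F(\alpha)$, as required. \qed

\end{document}
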